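\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{{\rm Del}}
\newcommand{\wit}{{\rm Wit}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\aff}{{\rm aff}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\brho}{\bar\rho}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly tight bounds on the density of witnesses\\ needed to compute Delaunay triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The witness complex $\wit(L,W)$ is built by comparing distances from a set $W$ of witnesses to a set $L$ of landmarks. Boissonnat, Dyer and Ghosh showed that a $(\lambda,\bmu)$-net $L$ in the flat $d$-torus has a small perturbation $L'$ with $\wit(L',W)=\del(L')$ whenever $W$ is an $\e$-sample with $\e/\lambda\le(\bmu/2)^{O(d^2)}$. They computed $\del(L')$ with predicates of degree 2 in time $(2/\bmu)^{O(d^3)}$ per landmark. We prove that, for large $d$ and small $\bmu$, the best possible threshold for $\e/\lambda$ lies between $(\bmu/d)^{O(d)}$ and $\bmu^{\Omega(d)}$. It is thus $\bmu^{\Theta(d)}$ as soon as $\bmu\le d^{-a}$ for a fixed $a>0$. The impossibility result holds for the largest allowed perturbations. It also shows that no perturbation method can guarantee protection better than exponentially small in $d$. The positive result comes with an algorithm of degree 2 that takes time $(d/\bmu)^{O(d)}$ per landmark and extends to landmarks that are not separated.
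\end{abstract}

\section{Introduction}

The in-sphere predicate in dimension $d$ has degree $d+2$, whereas the witness complex of de Silva and Carlsson~\cite{dSC} needs only comparisons of squared distances. The witness complex is contained in the Delaunay complex~\cite{dS}, but for a finite set of witnesses it may miss simplices. Boissonnat, Dyer and Ghosh~\cite{BDG15} showed how to remove this defect by perturbation. Their main theorem takes a $(\lambda,\bmu)$-net $L$, an $\e$-sample $W$ and a radius $\rho=\brho\lambda$ with
\begin{equation}\label{eq:old}
\frac{\bmu}{4}\ \ge\ \brho\ \ge\ \Big(\frac2{\bmu}\Big)^{O(d^2)}\frac{\e}{\lambda},
\end{equation}
and produces a $\rho$-perturbation $L'$ such that $\wit(L',W)=\del(L')$. Their fast algorithm needs \eqref{eq:old} with $\sqrt{\e/\lambda}$ in place of $\e/\lambda$. For $\brho=\bmu/4$, its time bound is $(2/\bmu)^{O(d^3)}|L|\log(\lambda/\e)$.

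How coarse can $W$ be? Let $\e^*(d,\bmu)$ be the supremum of the ratios $\e/\lambda$ for which every $(\lambda,\bmu)$-net and every $\e$-sample admit a perturbation of radius $\bmu\lambda/4$ whose witness complex is its Delaunay triangulation. For large $d$ and small $\bmu$ we prove
\[
(\bmu/d)^{Cd}\ \le\ \e^*(d,\bmu)\ \le\ \bmu^{\,cd},
\]
with absolute constants $c,C>0$ (Corollary~\ref{cor:main}). The results behind this statement are the following.

\begin{description}
\item[1. A limit for every method.] For every $\brho$ below an absolute constant, there are a net and a $\lambda\brho^{\,cd}$-sample $W$ such that \emph{every} $\rho$-perturbation, even one that depends on $W$, has a Delaunay simplex without a witness (Theorem~\ref{thm:lower}).

\item[2. A limit for protection.] No $\rho$-perturbation of that net is $\lambda\brho^{\,cd}$-protected. So protection polynomial in $1/d$ cannot be obtained by perturbation, even when $\brho$ and $\bmu$ are constants.

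\item[3. Running time.] Our algorithm uses predicates of degree 2, needs only $\e\le\lambda(\brho/d)^{O(d)}$, and runs in expected time $(d/\brho)^{O(d)}|L|$ (Theorem~\ref{thm:alg}). For constant $\bmu$ and $\brho$, the time per landmark drops from $2^{O(d^3)}$ to $d^{O(d)}$. The output itself has $d^{\Omega(d)}$ simplices per landmark.

\item[4. No separation.] The algorithm applies to any $\lambda$-sample and any $\rho\le\lambda$. The bounds then depend polynomially on the number of landmarks in a ball of radius $5\lambda$.
\end{description}

The two bounds on $\log(1/\e^*)$ agree up to a constant factor when $\bmu\le d^{-a}$. For constant $\bmu$ they differ by a factor $\log d$, which we have not been able to remove.

\subsection{Previous work}

Protection was introduced in~\cite{BDG13}. The perturbation algorithm of~\cite{BDG14} achieves protection $2^{-O(d^3)}$, and that of~\cite{BDG15} achieves $2^{-O(d^2)}$. Controlled perturbation~\cite{FKMS} also moves the input, but keeps the in-sphere predicate. These works give sufficient conditions only. If the points may be chosen freely, the permutahedral lattice has relative protection of order $1/d^2$~\cite{CKW,CG}.

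We take from~\cite{BDG15} the use of the Moser--Tardos algorithm and the search through a pyramid of grids. Weighting a sphere by the probability that it is empty is standard for random Delaunay triangulations~\cite{Dw}. Our lower bound uses a weighted form of the container argument of Kleitman and Winston~\cite{KW,Sam}. Balogh and Solymosi~\cite{BS} combined containers with a random subset to construct point sets, and we follow the same pattern. We also use the classical grid example of point--line incidences, and paths of optimal vertices like those of the shadow-vertex simplex method~\cite{ST}.

\subsection{Notation}

Let $\T^d=\R^d/\mathbb Z^d$, with $d\ge2$. A set is a \emph{$\lambda$-sample} if every point of $\T^d$ is at distance less than $\lambda$ from it. It is a \emph{$(\lambda,\bmu)$-net} if, moreover, its points are at least $\bmu\lambda$ apart. We assume $\lambda\le1/100$ (rather than $1/4$ as in~\cite{BDG15}), so that all the balls we use are Euclidean. A \emph{$\rho$-perturbation} $L'$ of a finite set $L$ moves each $p\in L$ to a point $p'$ with $|p'-p|\le\rho$. We write $\brho=\rho/\lambda$ and $[n]=\{1,\dots,n\}$. The unit ball has volume $U_d=\Theta(d^{-1/2})^d$. The letters $c,C$ and the $O(\cdot)$ notation stand for positive absolute constants.

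\section{Delaunay and witness complexes}

\begin{definition}
A set $\sigma\subseteq L$ is a simplex of $\del(L)$ if it lies on a sphere with no point of $L$ inside. A point $w$ is a \emph{witness} of $\sigma$ if $|w-p|\le|w-q|$ for all $p\in\sigma$ and $q\in L\setminus\sigma$. The complex $\wit(L,W)$ consists of the sets all of whose nonempty subsets have a witness in $W$. The set $L$ is \emph{$\delta$-protected} if, for each Delaunay $d$-simplex, all other points of $L$ are more than $\delta$ outside its circumsphere.
\end{definition}

We use two known facts, recalled for the torus in~\cite{BDG15}. If no empty sphere passes through $d+2$ points, then $\del(L)$ is a triangulation (Delaunay's theorem). For every $W$, we have $\wit(L,W)\subseteq\del(L)$ (de Silva's theorem~\cite{dS}).

The \emph{power} of $p$ with respect to the sphere of center $x$ and radius $r$ is $|p-x|^2-r^2$. Any two power functions differ by an affine function.

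\section{Identity of the two complexes from a gap}

In this section and the next, $L$ is a $\lambda$-sample and $\rho\le\lambda$, so $L'$ is a $2\lambda$-sample. Let $r_i(x)$ be the distance from $x$ to its $i$th nearest point in $L'$, and put
\[
g_i(x)=r_{i+1}(x)^2-r_1(x)^2 .
\]
If $g_i(x)\le\lambda^2$, then $r_{i+1}(x)<3\lambda$. In that case
\begin{equation}\label{eq:lip}
g_i(y)\le g_i(x)+12\lambda|x-y|\qquad\text{whenever }|x-y|\le\lambda .
\end{equation}
Indeed, if $p$ is one of the $i+1$ points nearest to $x$ and $q$ is nearest to $y$, then $|p-q|\le6\lambda$ and $|y-p|^2-|y-q|^2=|x-p|^2-|x-q|^2+2\ip{y-x}{q-p}$.

\begin{lemma}[Identity from a gap]\label{lem:gap}
Let $0<\Gamma\le\lambda^2$ and suppose that $g_{d+1}>\Gamma$ everywhere.
\begin{enumerate}
\item $\del(L')$ is a triangulation, and $L'$ is $\frac{\Gamma}{5\lambda}$-protected.
\item If $g_d(x)\le\Gamma$, the $d+1$ points nearest to $x$ form a Delaunay simplex. Each Delaunay $d$-simplex arises in this way from every $x$ within $\frac\Gamma{8\lambda}$ of its circumcenter.
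\item $\wit(L',W)=\del(L')$ for every $\frac\Gamma{10\lambda}$-sample $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\le2\lambda$ we have $\sqrt{r^2+\Gamma}\ge r+\Gamma/(5\lambda)$. With Delaunay's theorem, this gives the first claim.

Lift $L'$ to a periodic subset of $\R^d$, and let $\sigma$ consist of $d+1$ of its points. Let $K$ be the convex set of those $x$ whose squared distances to the points of $\sigma$ differ by at most $\Gamma$. Let $K'\subseteq K$ be the closed subset where $\sigma$ is a set of $d+1$ nearest points. For $x\in K'$, the hypothesis gives
\begin{equation}\label{eq:open}
|x-q|^2>\min_{p\in\sigma}|x-p|^2+\Gamma\ \ge\ \max_{p\in\sigma}|x-p|^2\qquad(q\notin\sigma).
\end{equation}
So $K'$ is open in $K$, and $K'=K$ as soon as $K'$ is nonempty.

In that case $K$ is bounded, since $r_1<2\lambda$. Hence $\sigma$ is affinely independent, as otherwise $K$ would contain a line. Its circumcenter lies in $K=K'$, so $\sigma$ is Delaunay. Conversely, a Delaunay $d$-simplex has $K'\neq\emptyset$ and diameter at most $4\lambda$. So $K$ contains the ball of radius $\Gamma/(8\lambda)$ around its circumcenter. This proves the second claim.

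Finally let $\tau$ be a face of a Delaunay $d$-simplex $\sigma$. By affine independence, there are $x$ and $r$ such that $|x-p|^2=r^2$ on $\tau$ and $|x-p|^2=r^2+\Gamma$ on $\sigma\setminus\tau$. Then $x\in K$, and by \eqref{eq:open} all points outside $\tau$ are at distance at least $r+\Gamma/(5\lambda)$ from $x$. Every point within $\Gamma/(10\lambda)$ of $x$ therefore witnesses $\tau$. The reverse inclusion is de Silva's theorem.
\end{proof}

\section{Computing the Delaunay triangulation}

Let $N$ bound the number of landmarks in any ball of radius $5\lambda$. Each $p'$ is drawn independently and uniformly from $B(p,\rho)$. Our model of computation allows such draws and the bucketing of points in a grid.

\subsection{Lov\'asz local lemma}

\begin{lemma}[Moser and Tardos~\cite{MT}]\label{lem:MT}
Consider finitely many events determined by independent variables. Suppose that each event shares variables with at most $D$ others and has probability at most $\xi(1-\xi)^D$, where $0<\xi<1$. While some event holds, redraw its variables. Then each event is treated at most $\xi/(1-\xi)$ times in expectation.
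\end{lemma}

\subsection{The probability of a small gap}

\begin{lemma}\label{lem:prob}
Let $\beta=dN^{3/d}/\rho^2$. For fixed $x$, $i\ge1$ and $0<s\le\lambda^2$,
\[
\Pr[g_i(x)\le s]\le e^2(2e\beta s)^i .
\]
\end{lemma}

\begin{proof}
Only landmarks within $4\lambda$ of $x$ affect the event. Fix such a landmark $p$, and let $F=\Pr[|p'-x|\le r]$. Let $z$ be the point of the closed ball $B(p,\rho)$ nearest to $x$, and put $t=r-|z-x|$. We may assume $t>0$.

The homothety of center $z$ and ratio $t/(t+h)$ maps $B(p,\rho)\cap B(x,r+h)$ into $B(p,\rho)\cap B(x,r)$. Hence $\partial F/\partial r\le dF/t$. The set $B(p,\rho)\cap B(x,r)$ lies in $B(z,\sqrt{2\rho t})$ and in $B(x,r)$. So $2t\ge\rho F^{2/d}$ and $r\ge\rho F^{1/d}$, and
\[
\frac{\partial F}{\partial(r^2)}\le\frac{dF}{2rt}\le\frac d{\rho^2}F^{1-3/d}.
\]
Let $\nu(u)$ be the sum of the functions $F$ of these landmarks at $r^2=u$. For $d\ge3$, H\"older's inequality gives $\nu'\le\beta\nu^{1-3/d}\le\beta(1+\nu)$. For $d=2$, the formula for the area of an annulus gives $\nu'\le N/\rho^2\le\beta$.

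We may assume $\beta s\le1$, so that $\nu(u+s)-\nu(u)\le2\beta s(1+\nu(u))$. In the event, one point has some squared distance $u$ from $x$, another $i$ have squared distances in $[u,u+s]$, and the rest are no closer than the first. The last condition has probability at most $e^{i+1-\nu(u)}$. Summing over the choices of the $i+1$ points gives the bound
\[
\int_0^\infty\frac{(2\beta s)^i(1+\nu)^i}{i!}\,e^{i+1-\nu}\,d\nu\le e^2(2e\beta s)^i.\qedhere
\]
\end{proof}

\subsection{The algorithm}

For a small constant $c$, put
\begin{equation}\label{eq:eps0}
\e_0=\lambda\,(c\brho^{\,2}/d)^{d+1}N^{-6},\qquad \Lambda=N(d/\brho)^d .
\end{equation}
Divide $\T^d$ into equal \emph{top cubes} whose half-diameter $h_0$ lies in $[\lambda/200,\lambda/100]$. Subdivide them dyadically, so that level $i$ has half-diameter $h_i=2^{-i}h_0$. Stop at the level whose half-diameter $h$ lies in $(\e_0,2\e_0]$. There are $J=O(\log\Lambda)$ levels. Put $\Gamma=12\lambda h$.

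A cube of level $i$ is \emph{active} if its center $w$ satisfies $g_d(w)\le24\lambda h_i$. The \emph{search} of a top cube visits that cube and, recursively, the children of each visited active cube. The search \emph{fails}, and stops, in two cases:
\begin{enumerate}
\item[(a)] it meets more than $M$ active cubes, where $M$ is fixed below;
\item[(b)] it visits a cube of the last level whose center satisfies $g_{d+1}(w)\le2\Gamma$.
\end{enumerate}

\begin{algorithm}[ht]
\caption{Delaunay triangulation from gap tests}\label{alg}
\begin{algorithmic}
\STATE draw $p'$ for every $p\in L$, and search every top cube
\WHILE{the search of some top cube $Q$ fails}
\STATE redraw $p'$ for all $p\in L$ within $5\lambda$ of the center of $Q$
\STATE repeat the searches that depend on these points
\ENDWHILE
\STATE {\bf output} the $d+1$ nearest points of each visited last-level center $w$ with $g_d(w)\le\Gamma$
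\end{algorithmic}
\end{algorithm}

\subsection{Correctness of the algorithm}

Suppose that no search fails. If $g_d(x)\le\Gamma$, then by \eqref{eq:lip} every cube containing $x$ is active, so all these cubes are visited. Since $g_d\le g_{d+1}$, a point with $g_{d+1}(x)\le\Gamma$ would cause a failure of type (b). So Lemma~\ref{lem:gap} applies. The last-level cubes containing circumcenters are visited, so the output is the set of Delaunay $d$-simplices.

There are at most $C^d|L|$ top cubes, because $|L|U_d\lambda^d\ge1$. Each search depends only on the landmarks within $5\lambda$ of the center of its cube. By a volume count, it shares landmarks with at most $D\le C^d$ other searches. Take $\xi=1/(2C^dN)$, with $C$ large enough for both bounds.

By Lemma~\ref{lem:prob}, the expected number of active cubes of level $i$ in a top cube is at most
\[
(h_0/h_i)^d\,e^2(48e\beta\lambda h_i)^d\le e^2(2\beta\lambda^2)^d .
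\]
With $M=4Je^2(2\beta\lambda^2)^d/\xi=\Lambda^{O(1)}$, a failure of type (a) has probability at most $\xi/4$. A failure of type (b) has probability at most
\[
(h_0/h)^d\,e^2(48e\beta\lambda h)^{d+1}\le e^2(2\beta\lambda^2)^{d+1}\,\frac{400\,\e_0}{\lambda}\le\frac{400e^2(2c)^{d+1}}N\le\frac\xi4 ,
\]
if $c$ is small enough. Since $\xi/2\le\xi(1-\xi)^D$, Lemma~\ref{lem:MT} applies. The loop runs at most $|L|/N$ times in expectation. Each pass redraws at most $N$ points and repeats at most $D+1$ searches, each of cost $\Lambda^{O(1)}$. The tests only sort squared distances and compare their differences with constants. We have proved the following.

\begin{theorem}\label{thm:alg}
Let $L$ be a $\lambda$-sample with at most $N$ points in any ball of radius $5\lambda$. Let $0<\rho\le\lambda$, and let $\e_0,\Lambda$ be as in \eqref{eq:eps0}. Algorithm~\ref{alg} computes an $\e_0$-protected $\rho$-perturbation $L'$ and its Delaunay triangulation, and $\wit(L',W)=\del(L')$ for every $\e_0$-sample $W$. It uses predicates of degree at most 2. In expectation, it draws at most $2|L|$ points and takes time $\Lambda^{O(1)}|L|$.
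\end{theorem}

For a $(\lambda,\bmu)$-net we have $N\le(12/\bmu)^d$. If $\brho\le\bmu/4$, this gives $\e_0=\lambda(\brho/d)^{O(d)}$ and time $(d/\brho)^{O(d)}|L|$. Also $|L|U_d(\bmu\lambda/2)^d\le1$, and each Delaunay simplex has volume at most $(4\lambda)^d/d!$. The output therefore has at least $(c\bmu\sqrt d)^d|L|$ simplices.

\section{Nets that no perturbation can repair}

Our net contains a small \emph{frame} and a much larger set of \emph{cutters}, chosen at random among many candidates. However the frame is perturbed, its Voronoi diagram contains many short paths. Along each path, many candidates enter the moving empty sphere. By the pigeonhole principle, many pairs of candidates enter at almost the same place. A container argument shows that some pair of cutters does so too, although the perturbation is chosen after the cutters. This creates a Delaunay simplex whose witnesses are confined to a very thin region, which $W$ misses.

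\subsection{The frame and the candidates}

Rescale the torus so that $\lambda=100$. Assume that $d$ and $1/\brho$ exceed a large absolute constant. Put
\begin{gather*}
k=10^5,\qquad n=\lfloor\rho^{-1/10}\rfloor,\qquad m=\lfloor d/10\rfloor,\qquad \ell=\lfloor m/5\rfloor,\\
\eta=n^{-5},\qquad \delta=n^{-m/20},\qquad \e=n^{-m/10^4},\qquad \kappa=n^{-d^3},\qquad H=d^5\log n .
\end{gather*}
Thus $\rho\le\eta^2$. Constants may depend on the fixed number $k$. We write $A\lesssim B$ for $A\le C^dn^CB$. Since $n$ and $d$ are large, this implies $A\le n^{m/10^4}B$. For $p\in\R^d$, let $\hat p=(p,1)\in\R^{d+1}$.

\paragraph{The frame.}
Split $\R^d$ orthogonally as $E_0\oplus E$, with $\dim E_0=k-1$. Split $E$ orthogonally into $E_1,\dots,E_k$, of dimensions as equal as possible. We write $x^j$ and $x^E$ for the components of $x$ in $E_j$ and $E$. Let $o_1,\dots,o_k\in E_0$ be the unit vectors of a centered regular simplex. Let $N_j$ be a maximal $\eta$-separated subset of the ball of radius 3 in $E_j$. The frame is
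\[
F=\bigcup_{j=1}^k(o_j+N_j),\qquad |F|\le k(7/\eta)^{d/k}\le n^{m/1000}.
\]
Fix a family $\cP$ of at most $e^{H|F|}$ perturbations of $F$ of radius $\eta^2$, all in general position, such that every $\eta^2$-perturbation of $F$ is pointwise within $\kappa^2$ of one of them.

\paragraph{Candidates and sites.}
A \emph{candidate} is a word $a=(a_{i1},a_{i2})_{i\le m}$ with $a_{i1}\in[n]$ and $a_{i2}\in[n^2]$. The set $\A$ of candidates has $n^{3m}$ elements. A \emph{site} is a word $s=(s_{i1},s_{i2})_{i\le m}$ of integers with $s_{i1}\in[n]$ and $|s_{i2}|<n^2$. We say that $a$ is \emph{incident} to $s$ if $a_{i2}=s_{i1}a_{i1}+s_{i2}$ for all $i$. It is \emph{near} $s$ if this equation fails at fewer than $m/10$ places $i$.

Each candidate is incident to exactly $n^m$ sites. A candidate incident to a given site is determined by $(a_{i1})_i$, so there are at most $n^m$ of them. At most $2^mn^{1.2m}$ candidates are near a given site. Let $t(a,b)$ be the number of sites incident to both $a$ and $b$. Two points of the plane lie on at most one line, so multiplying over the places gives
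\begin{equation}\label{eq:mult}
\sum_{b\in\A}t(a,b)^2\le(2n^2)^m .
\end{equation}

Choose in $E$ a subspace $G\cong\R^{9m}$ and orthonormal vectors $e,e'$ orthogonal to it. With $A_i=(a_{i1}/n,\,a_{i2}/n^2,\,1)$ and $B_i=(-s_{i1}/n,\,1,\,-s_{i2}/n^2)$, define vectors of $G$ by
\[
\phi(a)=\frac{(A_i\otimes A_i)_{i\le m}}{6\sqrt m},\qquad \psi(s)=\frac{(B_i\otimes B_i)_{i\le m}}{6\sqrt m}.
\]
Their norms are at most $1/2$, and
\begin{equation}\label{eq:inc}
\ip{\phi(a)}{\psi(s)}=\frac1{36mn^4}\sum_i(a_{i2}-s_{i1}a_{i1}-s_{i2})^2 .
\end{equation}
This is $0$ if $a$ is incident to $s$, and at least $1/(360n^4)$ if $a$ is not near $s$. The entries of $A_i$ occur among those of $A_i\otimes A_i$, and likewise for $B_i$. So two candidates, or two sites, that differ at $m/10$ or more places have images at least $1/(20n^2)$ apart.

We place the candidate $a$ at the unit vector
\[
q_a=\phi(a)+\tfrac12e+\sqrt{3/4-|\phi(a)|^2}\;e'.
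\]
Fix a set $Y_a$ of at most $e^H$ points of $B(q_a,\eta^2)$ that is $\kappa^2$-dense in this ball.

\subsection{A short path of empty spheres}

\begin{lemma}\label{lem:path}
For each $P\in\cP$ and each site $s$, there are spheres $S_1,\dots,S_K$, with $K\lesssim1/\delta$, that are centered in $B(0,2)$ and have no point of $P$ inside. Each $S_i$ passes through a set $\tau_i$ of $d$ points of $P$, and its power function $\pi_i$ and $\tau_i$ satisfy the following.
\begin{enumerate}
\item The matrix with columns $\hat p$, $p\in\tau_i$, has least singular value at least $2\kappa$.
\item There is $u=he-\psi(s)$, with $|h|\le1$, such that for every $j\in[k]$ some point of $\tau_i$ is within $O(\eta)$ of $o_j+u^j$.
\item For all $a$ and $y\in Y_a$, we have $\pi_i(y)=2\ip{\phi(a)}{\psi(s)}+c_i+O(\eta)$, where $c_i$ depends on neither $a$ nor $y$.
\item If $a$ is incident to $s$ and $y\in Y_a$, then $0\le\pi_i(y)\le20\delta$ for some $i$.
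\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Locating the centers.} Put $f(x)=\min_{p\in P}(|p|^2-2\ip px)$. The empty sphere centered at $x$ through the nearest points of $P$ has power function $y\mapsto|y|^2-2\ip yx-f(x)$. Let $f_j(x)=1-|x^j|^2-2\ip{o_j}{x^0}$. These functions have mean $\bar f(x)=1-|x^E|^2/k$. For $p=o_j+y$ with $y\in E_j$,
\begin{equation}\label{eq:flat}
|p|^2-2\ip px=|y-x^j|^2+f_j(x).
\end{equation}
Hence $f=\min_jf_j+O(\eta^2)$ on $B(0,3)$.

For $|h|\le1$, let $u=he-\psi(s)$. Let $x^*$ be the unique point with $E$-component $u$ at which all the $f_j$ agree. Its $E_0$-component solves $2\ip{o_j}{x^0}=|u|^2/k-|u^j|^2$ and has norm at most $|u|^2/2$. So $|x^*|\le1.3$.

Let $|z-u/k|\le\eta^2$, and consider the concave function $\Phi_z(x)=f(x)+2\ip zx$. For $|x-x^*|\le1$,
\[
\Phi_z(x)=1+\frac{|u|^2}k-\frac{|x^E-u|^2}k-\big(\bar f(x)-\min_jf_j(x)\big)+O(\eta^2).
\]
If such an $x$ has $\Phi_z(x)\ge\Phi_z(x^*)$, then $|x^E-u|=O(\eta)$ and $f_j(x)-\bar f(x)=O(\eta^2)$ for all $j$. This forces $|x-x^*|=O(\eta)$. By concavity, $\Phi_z$ attains its maximum, and all its maximizers are within $O(\eta)$ of $x^*$.

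A point $x$ is a maximizer exactly when $z$ lies in the convex hull of the points of $P$ nearest to $x$. Let $\tau$ be any set of such nearest points whose convex hull contains $z$. Since $|z^0|\le\eta^2$, the set $\tau$ contains a point from each of the $k$ parts of the frame. By \eqref{eq:flat}, that point is within $O(\eta)$ of $o_j+u^j$. Moreover, the empty sphere centered at $x$ gives each $y\in Y_a$ the power
\begin{equation}\label{eq:power}
2\ip{\phi(a)}{\psi(s)}-h+|u|^2/k+O(\eta).
\end{equation}

\emph{Choosing the path.} Take orthonormal coordinates with first axis $e$, and put $r=\eta^2/\sqrt d$. Let $Q$ be the box of points $z=u/k+y$ with $|h|\le1$ and $y\in\{0\}\times[-r,r]^{d-1}$. For almost every $y$, the segment traced by $z$ as $h$ runs from $-1$ to $1$ crosses facets of $\del(P)$ transversally, in their relative interiors. The dual Voronoi edges form a path. Every point of the edge dual to $\tau$ maximizes $\Phi_z$ for the point $z$ at which $\tau$ is crossed.

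When $z$ crosses $\tau$ in the direction of its unit normal $\nu_\tau$, the circumcenter moves by $l_\tau\nu_\tau$, with $l_\tau>0$. Along a line in $Q$ parallel to the $i$th axis, the $i$th coordinate of the circumcenter is therefore nondecreasing. Its total increase is at most 4. Integrating over these lines and summing over $i$ gives
\[
\sum_\tau l_\tau\vol_{d-1}(\tau\cap Q)=\sum_i\sum_\tau l_\tau\,\nu_{\tau,i}^2\,\vol_{d-1}(\tau\cap Q)\le\frac{2d\,\vol(Q)}r .
\]
So the mean length of the path over $y$ is at most $d/r\lesssim1$.

The proportion of $y$ whose segment meets a facet of volume less than $\sqrt\kappa$ is at most $|F|^d\sqrt\kappa\,(2r)^{1-d}<1/4$. Fix a $y$ that avoids these facets and whose path has length at most $2d/r$. For each crossed facet, the matrix in the first claim has singular values at most $5\sqrt d$, with product at least $\sqrt\kappa$. The least of them is thus at least $2\kappa$.

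Place the centers of the $S_i$ along the path, at most $\delta$ apart and including both ends. Let $\tau_i$ be the facet dual to an edge of the path containing the $i$th center. The first three claims follow. For an incident candidate, \eqref{eq:power} is positive at $h=-1$ and negative at $h=1$. Consecutive values $\pi_i(y)$ differ by at most $20\delta$, which gives the last claim.
\end{proof}

We fix such spheres for each $P$ and $s$.

\subsection{The witnesses}

For $P\in\cP$, let $R(P)$ be the set of $w\in B(0,20\lambda)$ for which there are distinct $p_0,\dots,p_\ell\in P$ with
\begin{equation}\label{eq:thin}
\big||w-p_i|^2-|w-p_0|^2\big|\le\delta^{1/3}\,\dist\big(p_i,\aff(p_0,\dots,p_{i-1})\big)\qquad(1\le i\le\ell).
\end{equation}
Use the Gram--Schmidt basis of the vectors $p_i-p_0$. Given the earlier coordinates of $w$, the $i$th condition confines the $i$th coordinate to an interval of length $\delta^{1/3}$. Hence
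\[
\vol R(P)\le C^d|F|^{\ell+1}\delta^{\ell/3}\le n^{-m^2/500}.
\]

Divide the torus into equal cubes of diameter in $[\e/2,\e)$. Let $W$ contain one independent uniform point from each cube, so that $W$ is an $\e$-sample. Each cube has volume at least $n^{-m^2/500}$. So $|W\cap R(P)|$ is a sum of independent indicators with mean at most 1, and it is at least an integer $t$ with probability at most $1/t!$. By a union bound, we can fix $W$ such that
\[
|W\cap R(P)|\le H|F|\qquad\text{for all }P\in\cP .
\]

Call a site $s$ \emph{served} for $P$ if the $G$-component of some $w\in W\cap R(P)$ is within $n^{-4}$ of $-\psi(s)$. Two sites served by the same $w$ differ at fewer than $m/10$ places. So at most $H|F|\,2^m(2n^3)^{m/10}\le n^m$ sites are served for $P$.

\subsection{The conflict graph}

Fix $P\in\cP$. If $a$ is incident to $s$ and $y\in Y_a$, the \emph{color} of $(a,y)$ at $s$ is the least index $i$ given by Lemma~\ref{lem:path}(4).

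We call $a,b$ \emph{degenerate} at $(s,i)$ if $\hat q_a$ is within $2\eta$ of a linear subspace spanned by $\hat q_b$ and at most $2\ell+2$ of the vectors $\hat p$, $p\in\tau_i$, or if the same holds with $a$ and $b$ exchanged. In particular, $a=b$ is degenerate.

The \emph{conflict graph} of $P$ has vertices $(a,y)$, with $y\in Y_a$. Two vertices $(a,y)$ and $(b,y')$ are adjacent if there is an unserved site $s$, incident to $a$ and $b$, at which they have the same color $i$, and $a,b$ are not degenerate at $(s,i)$. A \emph{selection} over $B\subseteq\A$ consists of one vertex $(a,y)$ for each $a\in B$.

\begin{lemma}\label{lem:dense}
Every selection over a set of at least $|\A|/10$ candidates contains at least $\zeta|\A|^2$ ordered pairs of adjacent vertices, where $\zeta=n^{-1.11m}$.
\end{lemma}

\begin{proof}
The selected candidates have at least $n^{4m}/10-n^{2m}$ incidences with unserved sites. Group these incidences by site and color, into $\lesssim n^{3m}/\delta$ classes. By the Cauchy--Schwarz inequality, there are $\gtrsim n^{5m}\delta$ triples $(s,a,b)$ in which $s$ is unserved and the selected vertices of $a$ and $b$ have the same color at $s$.

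To count the degenerate triples, fix $s$, $b$ and the color. There are at most $2^d$ subspaces to consider, each of dimension at most $m/2$. The numbers $a_{i1}/(6n\sqrt m)$ are coordinates of $q_a$. So if $\hat q_a$ is within $2\eta$ of one of these subspaces, the vector $(a_{i1})_i\in[n]^m$ is within $\sqrt m$ of a fixed subspace of $\R^m$ of dimension at most $m/2$. Such vectors are covered by $(3n)^{m/2}$ balls of radius $2\sqrt m$, each containing at most $C^m$ integer points. The vector determines $a$. By symmetry in $a$ and $b$, there are $\lesssim n^{4m}n^{m/2}$ degenerate triples in all.

Thus $\gtrsim n^{5m}\delta$ nondegenerate triples remain. A pair $(a,b)$ occurs in at most $t(a,b)$ of them. By \eqref{eq:mult} and the Cauchy--Schwarz inequality, they involve $\gtrsim(n^{5m}\delta)^2/n^{5m}=n^{-1.1m}|\A|^2$ distinct pairs.
\end{proof}

\begin{lemma}[Containers]\label{lem:cont}
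There is a family of at most $(1+e^H|\A|)^{2(H+1)/\zeta}$ subsets of $\A$, each of size less than $|\A|/10$, such that every set admitting a selection with no adjacent vertices is contained in one of them.
\end{lemma}

\begin{proof}
Let $I$ be such a selection. We maintain sets $Y_a'\subseteq Y_a$ that contain the points selected by $I$, starting from $Y_a'=Y_a$. Let $B=\{a:Y'_a\ne\emptyset\}$. We stop and output $B$ as soon as $|B|<|\A|/10$.

Until then, give each surviving vertex $(a,y)$ the weight $1/|Y_a'|$. Call it \emph{heavy} if its surviving neighbors have total weight at least $\zeta|\A|/2$. Average Lemma~\ref{lem:dense} over uniformly random selections from the sets $Y_a'$. This shows that the sum, over ordered adjacent pairs, of the products of the weights is at least $\zeta|\A|^2$. The total weight is at most $|\A|$, so the heavy vertices have total weight at least $\zeta|\A|/2$.

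If $I$ contains a heavy vertex, record one and delete its neighbors. Otherwise record ``none'' and delete all heavy vertices. In both cases $I$ survives, and weight at least $\zeta|\A|/2$ is deleted. The potential $\sum_{a\in B}(1+\log|Y'_a|)$ falls by at least the deleted weight, and it starts at no more than $(H+1)|\A|$. So there are at most $2(H+1)/\zeta$ rounds. The records determine the output.
\end{proof}

\subsection{The cutters}

Over all $P\in\cP$, Lemma~\ref{lem:cont} gives at most $\exp(n^{1.12m})$ containers. Draw $n_1=\lceil n^{1.2m}\rceil$ independent uniform candidates. A given container receives at least half of the draws with probability at most $(2/\sqrt{10})^{n_1}$. So with probability at least $3/4$, no container does.

Discard a draw $a$ if another draw differs from it at fewer than $m/10$ places. Discard it also if some site is incident to $a$, incident to a second draw, and near a third. A given draw is discarded with probability
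\[
\lesssim n_1n^{-2.7m}+n^m\cdot n_1n^{-2m}\cdot n_1n^{-1.8m}\lesssim n^{-0.4m}.
\]
With probability at least $3/4$, at least half of the draws remain. We therefore obtain a set $X\subseteq\A$ with three properties:
\begin{enumerate}
\item[(X1)] the points $q_a$, $a\in X$, are at least $1/(20n^2)$ apart;
\item[(X2)] if two members of $X$ are incident to a site, no other member is near that site;
\item[(X3)] for every $P\in\cP$, every selection over $X$ contains two adjacent vertices.
\end{enumerate}

Let $L_0$ be a maximal $\lambda$-separated subset of the torus. Put the origin at distance $\lambda/2$ from one of its points, and hence at distance at least $\lambda/2$ from all of them. Define
\[
L=L_0\cup F\cup\{q_a:a\in X\}.
\]
This is a $\lambda$-sample whose points are at least $\eta\ge4\rho$ apart.

\subsection{A simplex without a witness}

Let $L'$ be any $\rho$-perturbation of $L$. Choose $P\in\cP$ within $\kappa^2$ of the perturbed frame. For a perturbed frame point $p$, write $\tilde p$ for the corresponding point of $P$. For each $a\in X$, choose a point of $Y_a$ within $\kappa^2$ of $q_a'$.

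By (X3), there are $a,b\in X$ with the same color $i$ at an unserved site $s$, and they are not degenerate at $(s,i)$. Let $\tau\subset L'$ correspond to $\tau_i$. Let $p^*_1,\dots,p^*_k\in\tau$ and $u$ be given by Lemma~\ref{lem:path}(2).

Put $\pi=\pi_i+C\kappa^2$, the power function of a sphere slightly smaller than $S_i$. Then
\begin{equation}\label{eq:slack}
\pi\ge0\text{ on }L',\qquad \pi=O(\kappa^2)\text{ on }\tau,\qquad \pi(q_a'),\,\pi(q_b')\le21\delta .
\end{equation}
Only the first assertion for the other cutters needs an argument. Lemma~\ref{lem:path}(3), applied to $a$, gives $c_i=O(\eta)$. By (X2) and \eqref{eq:inc}, the other cutters then have power at least $1/(180n^4)-O(\eta)>0$.

\begin{lemma}\label{lem:unprot}
$L'$ is not $\e$-protected.
\end{lemma}

\begin{proof}
Let $T=\tau\cup\{q_a',q_b'\}$, a set of $d+2$ points. Let $\sigma$ be a Delaunay $d$-simplex whose convex hull contains the centroid of $T$, and let $\pi_\sigma$ be the power function of its circumsphere. The affine function $\pi_\sigma-\pi$ is nonpositive on $\sigma$, hence at that centroid. So $\sum_T\pi_\sigma\le\sum_T\pi\le50\delta$. All terms are nonnegative, so a point of $T\setminus\sigma$ is within $\sqrt{50\delta}\le\e$ of the circumsphere.
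\end{proof}

\begin{lemma}\label{lem:unwit}
Some simplex of $\del(L')$ has no witness in $W$.
\end{lemma}

\begin{proof}
We construct a Delaunay simplex $\sigma^*$ and show that a witness of it in $W$ would serve $s$.

\emph{Two affine dependencies.} The vectors $\hat p$, $p\in\tau$, span a hyperplane of $\R^{d+1}$, and their least singular value is at least $\kappa$. So there is a vector $v$, supported on $\tau\cup\{q_a',q_b'\}$, with
\[
\sum_pv_p\hat p=0,\qquad\max(|v_{q_a'}|,|v_{q_b'}|)=1,\qquad\|v\|_1=O(\sqrt d/\kappa).
\]
Let $\alpha^+$ and $\alpha^-$ be the positive and negative parts of $v$, each increased by 1 at $p_1^*,\dots,p_k^*$. Then $\sum\alpha_p^+\hat p=\sum\alpha_p^-\hat p$. The Delaunay cells cover space, so this vector also equals $\sum\gamma_p\hat p$ for some $\gamma\ge0$ supported on a Delaunay simplex $\sigma$. By Carath\'eodory's theorem, we may assume $|\sigma|\le d+1$. Put $\chi^\pm=\alpha^\pm-\gamma$. Then $v=\chi^+-\chi^-$ and, by \eqref{eq:slack},
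\begin{equation}\label{eq:dep}
\sum_p\chi^\pm_p\hat p=0,\qquad\sum_p\chi_p^\pm\pi(p)\le50\delta .
\end{equation}

\emph{One of them involves many directions.} For each sign, let $p^\pm$ maximize $|\chi_p^\pm|$ on $\tau$. Let $U$ be the span of $(\tilde p^+,1)$ and $(\tilde p^-,1)$. As long as some $p\in\tau$ satisfies
\[
|v_p|\,\dist\big((\tilde p,1),U\big)\ge\eta/d,
\]
pick such a point and add $(\tilde p,1)$ to $U$.

At least $2\ell$ points are picked. Otherwise $\sum_{p\in\tau}v_p(\tilde p,1)$ would be within $\eta$ of the final $U$. This sum equals $-v_{q_a'}\hat q_a-v_{q_b'}\hat q_b+O(\eta^2)$, so $a,b$ would be degenerate.

For one of the two signs, at least $\ell$ of the picked points satisfy $|\chi^\pm_p|\ge|v_p|/2$. Fix that sign and write $\chi=\chi^\pm$ and $p_0=p^\pm$. Let $p_1,\dots,p_\ell$ be such points, in the order in which they were picked. Omitting earlier points can only increase the distances. With Lemma~\ref{lem:path}(1), this gives, for $1\le j\le\ell$,
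\begin{equation}\label{eq:alt}
D_j:=\dist\big(\tilde p_j,\aff(\tilde p_0,\dots,\tilde p_{j-1})\big)\ge\max\Big(\frac\eta{2d|\chi_{p_j}|},\,\kappa\Big),\qquad|\chi_{p_0}|\ge|\chi_{p_j}|.
\end{equation}

\emph{The simplex.} The numbers $\delta^{1-t/(2k+2)}$, for $0\le t\le k+1$, cut $(\delta,\delta^{1/2}]$ into $k+1$ intervals. One of them, $(\theta,\theta']$, contains none of the $k$ values $\chi_{p_j^*}$. Note that $\theta/\theta'\le\eta^2$, since $d$ is large. Define
\[
\sigma^*=\{p:\chi_p<0\}\cup\{p_j^*:\chi_{p_j^*}\le\theta\}.
\]
This set is nonempty, because $\chi\ne0$ and $\sum\chi_p=0$. We have $\gamma>0$ on it, so it is a face of $\sigma$.

Suppose that $w\in W$ witnesses $\sigma^*$. The point of $L'$ nearest to $w$ is within $2\lambda$, and $\sigma$ has diameter at most $4\lambda$. Hence $|w|\le20\lambda$. Let $\pi^*$ be the power function of the sphere centered at $w$ through the farthest vertex of $\sigma^*$. Then $\pi^*\le0$ on $\sigma^*$, and $\pi^*\ge0$ on the rest of $L'$.

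Since $\pi^*-\pi$ is affine, \eqref{eq:dep} gives $\sum\chi_p\pi^*(p)\le50\delta$. All terms of this sum are nonnegative, except for at most $k$ terms of size $O(\theta)$. Therefore
\begin{equation}\label{eq:tight}
|\chi_p\,\pi^*(p)|=O(\theta)\qquad\text{for all }p .
\end{equation}

\emph{The witness lies in $R(P)$.} By \eqref{eq:alt} and \eqref{eq:tight}, for $1\le j\le\ell$,
\[
\big||w-\tilde p_j|^2-|w-\tilde p_0|^2\big|=O\big(\delta^{1/2}/|\chi_{p_j}|+\kappa^2\big)=O\big(d\delta^{1/2}/\eta+\kappa\big)D_j\le\delta^{1/3}D_j .
\]
This is \eqref{eq:thin}.

\emph{The witness lies near the site.} Fix $j\in[k]$. Either $p_j^*\in\sigma^*$ or $\chi_{p_j^*}>\theta'$. In both cases $\pi^*(p_j^*)\le C\eta^2$, by \eqref{eq:tight}. Let $p_j^*$ be the perturbation of $o_j+y_j$, so that $|y_j-u^j|=O(\eta)$. For any $y\in N_j$, the perturbation $p$ of $o_j+y$ satisfies
\[
\pi^*(p)\le|y-w^j|^2-|y_j-w^j|^2+O(\eta^2).
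\]
Suppose that $|y_j-w^j|\ge A\eta$, for a large constant $A$. Move from $y_j$ toward $w^j$ by $A\eta$, and take the ball of radius $3\eta$ around the resulting point. By a volume count, it contains at least $2^{\dim E_j}>d+1$ points $y\in N_j$. Each of them gives $\pi^*(p)\le-(A-3)^2\eta^2+O(\eta^2)<0$. All these points would belong to $\sigma^*$, which is impossible.

So $|w^j-u^j|=O(\eta)$ for every $j$. The $G$-component of $w$ is then within $O(\eta)\le n^{-4}$ of $-\psi(s)$. Thus $s$ is served, a contradiction.
\end{proof}

Since $n\ge\brho^{-1/11}$, we have $\e\le\lambda\brho^{\,cd}$. We have proved the following.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $d\ge1/c$, $0<\brho\le c$ and $\lambda\le1/100$, there are a $(\lambda,4\brho)$-net $L$ and a finite $\lambda\brho^{\,cd}$-sample $W$ of $\T^d$ such that every $\rho$-perturbation $L'$ of $L$ satisfies $\wit(L',W)\ne\del(L')$ and fails to be $\lambda\brho^{\,cd}$-protected.
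\end{theorem}

Taking $\brho=\bmu/4$ in Theorems~\ref{thm:alg} and~\ref{thm:lower} gives the bounds announced in the introduction.

\begin{corollary}\label{cor:main}
For $d\ge1/c$ and $\bmu\le c$, we have $(\bmu/d)^{Cd}\le\e^*(d,\bmu)\le\bmu^{\,cd}$. The same two bounds hold for the best relative protection that perturbations of radius $\bmu\lambda/4$ can guarantee. If $\bmu\le d^{-a}$ for a fixed $a>0$, both quantities are $\bmu^{\Theta(d)}$, with constants depending only on $a$.
\end{corollary}

\section{Discussion}

The permutahedral lattice has a sparsity ratio of order $d^{-1/2}$ and relative protection of order $d^{-2}$. At that sparsity ratio, Corollary~\ref{cor:main} shows that perturbing an arbitrary net can guarantee $d^{-\Theta(d)}$ and no more. Choosing the points is therefore much more powerful than moving given ones.

Our results stop short in three places. First, for constant $\bmu$ we only know that $\e^*$ lies between $2^{-O(d\log d)}$ and $2^{-\Omega(d)}$. The lower-bound construction applies the pigeonhole principle to the $2^{O(d)}$ landmarks in a ball, while the algorithm has to avoid a bad event at each of $d^{\Omega(d)}$ simplices. Second, Theorem~\ref{thm:lower} uses a randomly jittered grid of witnesses, and we do not prove its assertion about witnesses for the regular grid. Third, Theorem~\ref{thm:alg} is designed for perturbations that are not extremely small. When $\brho$ is below $\bmu^{Cd}$, condition \eqref{eq:old}, which is linear in $\brho$, remains the better one.

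\end{document}
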